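\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\wt}{{\rm wt}\,}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{{\cal F}}
\newcommand{\B}{{\cal B}}
\newcommand{\vac}{{\bf 1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\renewcommand{\qed}{\mbox{ $\square$}\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}

\begin{document}

\begin{center}
{\Large\bf Super orbifold theory by formal calculus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let a finite group $G$ of automorphisms, including the parity involution, act on a simple vertex operator superalgebra $V$ of CFT type. It is shown by a direct construction that each irreducible admissible $V^G$-module embeds in an irreducible weak $g$-twisted $V$-module with $g\in G$. For regular $V^G$ this yields the Dong--Ren--Yang classification of irreducible $V^G$-modules, without their self-duality and positivity assumptions. The proof uses no modular invariance, tensor categories or Zhu algebras.
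\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the main theorem of Dong, Ren and Yang \cite{DRY}. Let $V$ be a simple $\frac12\Z$-graded vertex operator superalgebra of CFT type, with parity involution $\sigma$, and let $G$ be a finite automorphism group with $\sigma\in G$. An irreducible twisted $V$-module $M$ decomposes under the projective action of its stabilizer as $\bigoplus_\lambda W_\lambda\otimes M_\lambda$. The theorem \cite[Theorem 5.6]{DRY} says that, as $M$ runs through representatives of the $G$-orbits, the spaces $M_\lambda$ list each irreducible $V^G$-module exactly once. It is proved there when $V^G$ is regular, $V$ is self-dual, and all irreducible twisted modules other than $V$ have positive conformal weight.

For vertex operator algebras, the irreducibility and inequivalence of the $M_\lambda$ were established in \cite{DM,DLM,DY,MT}. The harder assertion is that the list is complete, and it has been proved by two methods. The method of \cite{DRX,DRY}, whose idea goes back to Miyamoto (see \cite[Proposition 4.3.1]{Mo}), compares two expressions for the $S$-transform of the trace function of $V^G$. It rests on twisted modular invariance \cite{DZ}, the regularity of cyclic orbifolds \cite{CM}, and the nonvanishing of $S$-matrix entries from Huang's proof of the Verlinde conjecture \cite{Hu}. The method of Kirillov \cite{Ki} and McRae \cite{Mc} splits an induced module $V\boxtimes X$ into twisted modules. McRae's version covers superalgebras and needs no positivity, but it rests on the Huang--Lepowsky--Zhang tensor category of $V^G$-modules.

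We construct the twisted module directly, inside the dual space $V^*$. The only outside results needed are textbook formal calculus and the Jacobson density theorem. Self-duality and positivity play no role. Regularity is used only in the last proof, to show that the weak modules we obtain are ordinary. Thus Theorem \ref{embed}, which embeds an irreducible admissible $V^G$-module in an irreducible weak twisted module, assumes neither rationality nor $C_2$-cofiniteness. The classification is Theorem \ref{main}. We do not discuss its applications in \cite{DRY} to quantum dimensions and the $S$-matrix.

Here is the idea. A matrix coefficient of a $V^G$-module at $z=1$, composed with averaging over $G$, is a functional on $V$. It gives correlation functions of all the fields of $V$, but only as formal series at $z_i=1$. If some of the inserted vectors form a $G$-invariant tensor, then the sum of the corresponding Euler operators $D_i=z_i\partial/\partial z_i$ acts with finitely many integral eigenvalues. For instance, if $G=\langle\sigma\rangle$ and three odd vectors are inserted, this applies to $D_1+D_2$, $D_1+D_3$ and $D_2+D_3$, and hence to $2D_1$. A similar elimination works for every $G$. It shows that the correlation functions are finite expressions in fractional powers and logarithms of the $z_i$. Expanding them at $z_i=0$ gives an action of $V$, and this action splits according to its monodromy.

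The closest technique is in Riesen's work on associated varieties of orbifolds \cite{R}. To bound derivatives in a relative $C_2$-quotient, he uses differential equations attached to invariant subsets of insertions, the decomposition in our Lemma \ref{noether}, and auxiliary pairs of fields which collide to the vacuum. Section 3 uses the same three devices, with dilations in place of translations and with the explicit tensor (\ref{chain}) in place of his support argument. Letting $V$ act on $V^*$ by re-expansion is the idea of Li's regular representation \cite{Li,LS}. The splitting in Lemma \ref{split} is a formal series counterpart of the categorical projections in \cite{Mc}. The use of density and averaging in Theorem \ref{dual} follows \cite{DRYa}, which treats central twists.

Section 2 contains three lemmas on twisted modules. The differential equations are derived in Section 3, and the twisted modules are constructed in Section 4. Section 5 proves the classification.

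\section{Basics}

This section fixes notation and puts the twisted modules for all $g\in G$ on a common footing.

Throughout, $V=\bigoplus_{n\in\frac12\Z_{\geq0}}V_n$ is a simple vertex operator superalgebra with $V_0=\C\vac$. A vector $a\in V_n$ is called homogeneous, its parity is $\tilde a\equiv 2n\pmod 2$, and $\sigma a=(-1)^{\tilde a}a$. We fix a finite automorphism group $G$ containing $\sigma$, and set $N=|G|$ and $T=N!$. Weak, admissible and ordinary twisted modules are as in \cite[Section 2]{DRY}. In particular they need not be $\Z_2$-graded. A nonzero module is irreducible if it has no nonzero proper weak submodule. A vertex operator algebra is regular if each weak module is a direct sum of irreducible ordinary modules. Binomials are expanded in nonnegative powers of the second variable.

For homogeneous $a,b$ put $k(a,b)=\lfloor\wt a+\wt b\rfloor$, so that $x^{k(a,b)}Y(a,x)b\in V[[x]]$. If $\wt a+\wt b\in\Z$, the constant term of this series has weight $0$, and we write it as $\langle a,b\rangle\vac$. The pairing $\langle\ ,\ \rangle$ is $G$-invariant.

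The following notion is close to those of \cite{Ba,Ta}.

\begin{de}
A {\em multivalued module} is a vector space $M$ with linear maps $Y_M(a,z):M\to M[\log z]((z^{1/T}))$, linear in $a\in V$, such that $Y_M(\vac,z)={\rm id}$ and, for homogeneous $a,b$ and $k=k(a,b)$,
\begin{gather}
(z_1-z_2)^kY_M(a,z_1)Y_M(b,z_2)=(-1)^{\tilde a\tilde b}(z_1-z_2)^kY_M(b,z_2)Y_M(a,z_1),\label{loc}\\
\big((z_1-z_2)^kY_M(a,z_1)Y_M(b,z_2)\big)\big|_{z_1=z_2+x}=x^kY_M(Y(a,x)b,z_2).\label{ass}
\end{gather}
\end{de}

On any given vector, the series (\ref{loc}) has exponents bounded below in both variables, so the substitution in (\ref{ass}) makes sense. Taking $x=0$ gives
\begin{equation}\label{contract}
\big((z_1-z_2)^{k(b,c)}Y_M(b,z_1)Y_M(c,z_2)\big)\big|_{z_1=z_2}=\langle b,c\rangle\,{\rm id}\qquad(\wt b+\wt c\in\Z).
\end{equation}
The {\em monodromy} in $z$ is the substitution $z^r\mapsto e^{2\pi\ii r}z^r$, $\log z\mapsto\log z+2\pi\ii$. We write $\overline Y_M(a,z)$ for the result of applying it to $Y_M(a,z)$. The next lemma is standard.

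\begin{lem}\label{twisted}
For $g\in G$, the weak $g$-twisted $V$-modules are exactly the multivalued modules such that $\overline Y_M(a,z)=Y_M(ga,z)$ for all $a\in V$.
\end{lem}

\pf Let $ga=e^{-2\pi\ii\rho}a$. The stated condition means that $Y_M(a,z)$ has no logarithms and has exponents in $-\rho+\Z$, which is one of the axioms of a twisted module. Multiply the twisted Jacobi identity, written in the variables $x,z_1,z_2$, by $x^k$. Its residue in $x$ is (\ref{loc}). Given (\ref{loc}), the delta function identities \cite[Section 8.8]{FLM} show that it is (\ref{ass}) multiplied by $z_2^{-1}\big(\frac{z_1-x}{z_2}\big)^{-\rho}\delta\big(\frac{z_1-x}{z_2}\big)$. So it is equivalent to (\ref{loc}) and (\ref{ass}) together.
\qed

For a single twist the following fact is well known. We need it for several twists at once (cf.\ \cite{MT}).

\begin{lem}\label{span}
Let $M$ be a direct sum of weak modules twisted by elements of $G$, and let $w\in M$. Then the span $V\cdot w$ of the coefficients of all $Y_M(a,z)w$ is a submodule.
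\end{lem}

\pf Write $(z_1-z_2)^kY_M(a,z_1)Y_M(b,z_2)w=\sum w_{r,s}z_1^rz_2^s$. For fixed $d$ only finitely many $w_{r,d-r}$ are nonzero, and (\ref{ass}) gives $\sum_r\binom rj w_{r,d-r}\in V\cdot w$ for all $j\geq0$. The $\binom rj$ span the polynomials in $r$, so every $w_{r,s}$ lies in $V\cdot w$. Multiplying by $(z_1-z_2)^{-k}$ expresses each coefficient of $Y_M(a,z_1)Y_M(b,z_2)w$ as a finite combination of the $w_{r,s}$.
\qed

The simplicity of $V$ enters only through the next lemma. Its two parts are analogues of the Galois coordinates of \cite{CHR} and of Dedekind's independence theorem.

\begin{lem}\label{galois}
(1) There is a finite family $\B$ of pairs $(b,c)$ of homogeneous vectors, with $\wt b+\wt c\in\Z$, such that
$$\sum_{(b,c)\in\B}\langle gb,hc\rangle=\delta_{g,h}\qquad(g,h\in G).$$

(2) Let $w_g$ $(g\in G)$ be vectors of a multivalued module $M$. If $\sum_gY_M(ga,z)w_g=0$ for all $a\in V$, then every $w_g$ is zero.
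\end{lem}

\pf (1) Let $V$ act on $\bigoplus_{g\in G}V$ in two ways: by $Y(a,z)$ on every summand, and by $Y(ga,z)$ on the summand $g$. By Lemma \ref{span}, the span $I$ of all tuples $(b_n(gc))_g$ is stable under the first action, and the span $I'$ of all tuples $((gc)_nb)_g$ is stable under the second. In particular both are stable under $L(-1)$, so skew symmetry gives $I=I'$.

The summands are simple modules for the algebra generated by the two actions. They are pairwise nonisomorphic, since the summand $g$ is the only one on which the second action of each $a$ equals the first action of $ga$. As $I$ contains $(\vac,\dots,\vac)$, it is the whole space. Write $(\delta_{g,1}\vac)_g$ as a sum of tuples $(b_n(gc))_g$ with $b,c$ homogeneous, and keep the terms of weight $0$. This gives $\sum\langle b,gc\rangle=\delta_{g,1}$, and (1) follows by invariance.

(2) Take $a=c$ and $z=z_2$, apply $(z_1-z_2)^{k(b,c)}Y_M(hb,z_1)$, set $z_1=z_2$, and sum over $\B$. By (\ref{contract}) and (1) the result is $w_h=0$.
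\qed

\section{Correlation functions}

In this section we attach correlation functions of $V$ to a $V^G$-module and determine their form.

Put $z=1+x$, $z_0=1$, and $z_i=1+x_i$ for $i\geq1$. For homogeneous $a_0,\dots,a_n$ write $k_{ij}=k(a_i,a_j)$ and
$$P(a_0,\dots,a_n)=(-1)^{\tilde a_0(\tilde a_1+\cdots+\tilde a_n)}\prod_{0\leq i<j\leq n}(z_i-z_j)^{k_{ij}}\;Y(a_1,x_1)\cdots Y(a_n,x_n)a_0.$$
By locality, permuting the pairs $(a_i,x_i)$ with $i\geq1$ changes $P$ only by a sign. Since each operator can be moved next to $a_0$, we have $P\in V[[x_1,\dots,x_n]]$. We extend $P$ linearly to each space $V_{h_0}\otimes\cdots\otimes V_{h_n}$, and by a {\em tensor} we mean an element of such a space. For $\emptyset\neq S\subset\{1,\dots,n\}$, a tensor is {\em $S$-invariant} if it is fixed by the diagonal action of $G$ on the factors in $S$. Set $D_i=z_i\partial/\partial z_i$ and $D_S=\sum_{i\in S}D_i$.

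The next lemma is the multilinear form of Noether's bound (cf.\ \cite[Lemma 4.2]{R}). The proof is Benson's version of Fogarty's argument \cite{F}.

\begin{lem}\label{noether}
Let $I\subset\{1,\dots,n\}$ have $N$ elements. Then every tensor is a sum of $S$-invariant tensors of the same weights, with $\emptyset\neq S\subset I$.
\end{lem}

\pf Write $G=\{g_i\mid i\in I\}$, and let $g^{(i)}$ denote $g$ acting on the factor $i$. For each $g\in G$ the product $\prod_{i\in I}\big(1-(gg_i)^{(i)}\big)$ has a zero factor. Expanding and summing over $g$ gives
$$N\cdot{\rm id}=\sum_{\emptyset\neq S\subset I}(-1)^{|S|+1}\Big(\sum_{g\in G}\prod_{i\in S}g^{(i)}\Big)\prod_{i\in S}g_i^{(i)}.$$
The image of the term indexed by $S$ consists of $S$-invariant tensors.
\qed

Now let $X=\bigoplus_{d\geq0}X(d)$ be an admissible $V^G$-module with $X(0)\neq0$. Fix a nonzero functional $w'$ on $X$ which vanishes on $X(d)$ for $d>0$, and put $E=\frac1N\sum_{g\in G}g$. For $w\in X$ define $f_w\in V^*$ by
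$$f_w(v)=w'\big(Y_X(Ev,1)w\big).$$
Let $u\in V^G$ be homogeneous and $v\in V$. Since $E$ commutes with $Y(u,x)$, the rationality of products and iterates on $X$ \cite{FHL} shows that $f_w(Y(u,x)v)$ is the expansion at $z=1$ of a function in $\C[z^{\pm1},(z-1)^{-1}]$. Its expansions at $0$ and at $\infty$ are, respectively,
\begin{equation}\label{rational}
w'\big(Y_X(Ev,1)Y_X(u,z)w\big)\quad\mbox{and}\quad w'\big(Y_X(u,z)Y_X(Ev,1)w\big).
\end{equation}
Hence, for $w\in X(d)$, the function $f_w(Y(z^{L(0)}u,x)v)$ is regular at $\infty$ and has a pole of order at most $d$ at $0$. These bounds do not depend on $u$ or $v$.

\begin{lem}\label{euler}
Let $w\in X(d)$ and let $\xi\in V_{h_0}\otimes\cdots\otimes V_{h_n}$ be $S$-invariant. Put
$$q(t)=\prod_{m=-C}^{C'}(t-m),\qquad C=d+\lceil h_1+\cdots+h_n\rceil,\qquad C'=\sum_{0\leq i<j\leq n}k_{ij}.$$
Then $q(D_S)f_wP(\xi)=0$.
\end{lem}

\pf For a pure tensor put
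$$A=\prod_{i<j,\ i,j\in S}(x_i-x_j)^{k_{ij}}\prod_{i\in S}Y(a_i,x_i),\qquad u=A\vac\in V[[x_i\mid i\in S]].$$
By associativity, the substitution $x_i\mapsto x+x_i$ $(i\in S)$ turns $A$ into $Y(u,x)$. Indeed, both series send $\vac$ to $e^{xL(-1)}u$, and their coefficients in the $x_i$ are fields local with all vertex operators, so they agree by the uniqueness theorem \cite[Theorem 4.4]{K}. The further substitution $x_i\mapsto zx_i$ turns $u$ into $z^\kappa z^{L(0)}u$, where
$$\kappa=\sum_{i<j,\ i,j\in S}k_{ij}-\sum_{i\in S}h_i.$$
The two substitutions together send $z_i$ to $zz_i$. So in $V((x))[[x_1,\dots,x_n]]$,
\begin{equation}\label{dilate}
P(a_0,\dots,a_n)\big|_{z_i\mapsto zz_i\ (i\in S)}=\pm z^\kappa\prod_{i\in S,\ j\notin S}(zz_i-z_j)^{k_{ij}}\;Y(z^{L(0)}u,x)P'.
\end{equation}
Here $j=0$ is included, $P'$ is the series $P$ formed from the factors outside $S$, and the sign depends only on $S$ and the weights.

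For a nonzero $S$-invariant $\xi$ we get a sum of such terms in which $u$ has coefficients in $V^G$. Also $\kappa\in\Z$, because $\sigma\in G$. Apply $f_w$ and take the coefficient of any monomial in $x_1,\dots,x_n$. By the right side of (\ref{dilate}) and the bounds above, this coefficient lies in $\C[z^{\pm1},(z-1)^{-1}]$ and has poles of order at most $C$ at $0$ and at most $C'$ at $\infty$. By the left side it has no pole at $z=1$. So it is a combination of $z^{-C},\dots,z^{C'}$, and $q(z\partial/\partial z)$ kills it. On the left side $z\partial/\partial z$ acts as $D_S$. Setting $z=1$ gives the result.
\qed

Taylor expansion at $z_i=1$ identifies
$$R_n=\C[z_1^{\pm1/T},\dots,z_n^{\pm1/T},\log z_1,\dots,\log z_n]$$
with a subring of $\C[[x_1,\dots,x_n]]$. On $R_n$, the simultaneous monodromy in the variables $z_i$ with $i\in S$ is $e^{2\pi\ii D_S}$.

\begin{de}
Let $\F$ be the space of all $f\in V^*$ with the following two properties for every $n\geq1$.
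\begin{enumerate}
\item[(F1)] Each $fP(a_0,\dots,a_n)$ lies in $R_n$. For fixed $a_1,\dots,a_n$, the exponents of the $z_i$ are bounded below and those of the $\log z_i$ are bounded above, uniformly in $a_0$.
\item[(F2)] If $\xi$ is $S$-invariant, then $e^{2\pi\ii D_S}$ fixes $fP(\xi)$.
\end{enumerate}
\end{de}

The next result is the main step of the proof.

\begin{prop}\label{key}
For every $w\in X$ we have $f_w\in\F$.
\end{prop}

\pf We may assume $w\in X(d)$. Write $f=f_w$ and fix $a_1,\dots,a_n$. We claim that
\begin{equation}\label{claim}
\prod_{\emptyset\neq S\subset\{1,\dots,N\}}\ \prod_{m=-K}^{K'}(|S|D_n-m)\;fP(a_0,\dots,a_n)=0
\end{equation}
for some integers $K,K'\geq0$, with $K$ independent of $a_0$.

Assume this for the moment. By symmetry such an equation holds for every $D_i$. Its roots lie in $\frac1T\Z$, are at least $-K$, and have multiplicity less than $2^N$. In the coordinates $\log z_i$ these are ordinary differential equations with constant coefficients, one in each variable. Their common solutions are combinations of monomials $\prod z_i^{r_i}(\log z_i)^{e_i}$ with $r_i$ a root and $e_i<2^N$. This proves (F1), and (F2) then follows from Lemma \ref{euler}.

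We prove (\ref{claim}) in three steps.

1) {\em Insert $2N$ more vectors.} Choose pairs $(b_1,c_1),\dots,(b_N,c_N)$ from $\B$, allowing repetitions, and put
\begin{equation}\label{chain}
\begin{split}
\xi=\sum_{g_1,\dots,g_N\in G}a_0\otimes\cdots\otimes a_{n-1}&\otimes(g_1a_n\otimes g_1b_1)\otimes(g_2c_1\otimes g_2b_2)\otimes\cdots\\
&\otimes(g_Nc_{N-1}\otimes g_Nb_N)\otimes c_N.
\end{split}
\end{equation}
Pairing each factor $b_j$ with the next factor $c_j$ leaves $a_0\otimes\cdots\otimes a_{n-1}\otimes a$, where
$$a=\sum_{g_1,\dots,g_N\in G}\langle g_1b_1,g_2c_1\rangle\langle g_2b_2,g_3c_2\rangle\cdots\langle g_Nb_N,c_N\rangle\,g_1a_n.$$
By Lemma \ref{galois}, the sum of these vectors $a$ over all choices of the pairs is $a_n$. Since $K$ and $K'$ may be enlarged, it suffices to prove (\ref{claim}) with $a$ in place of $a_n$.

2) {\em Eliminate.} Let $Q=fP(\xi)$. Write $s_j=z_{n+2j-1}$ and $t_j=z_{n+2j}$ for the variables of $b_j$ and $c_j$, and put $t_0=z_n$. Denote their Euler operators by $D_{s_j}$ and $D_{t_j}$, and set
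$$A_j=D_{t_{j-1}}+D_{s_j},\qquad B_j=D_{s_j}+D_{t_j}\qquad(1\leq j\leq N).$$
Let $q,C,C'$ be given by Lemma \ref{euler} for the weights of $\xi$. Note that $C$ does not depend on $a_0$. The tensor $\xi$ is invariant in each bracketed pair of factors in (\ref{chain}), and Lemma \ref{noether} applies to the $N$ factors with variables $t_1,\dots,t_N$. Hence
\begin{equation}\label{two}
q(A_j)Q=0\quad(1\leq j\leq N),\qquad\quad\prod_Sq\Big(\sum_{j\in S}D_{t_j}\Big)Q=0,
\end{equation}
where from now on $S$ runs over the nonempty subsets of $\{1,\dots,N\}$. We have $D_n+B_1+\cdots+B_j=D_{t_j}+A_1+\cdots+A_j$. Summing over $j\in S$ gives an operator
$$L_S=|S|D_n+\sum_{j\in S}(B_1+\cdots+B_j)=\sum_{j\in S}D_{t_j}+\sum_{j\in S}(A_1+\cdots+A_j).$$
All these operators commute. By (\ref{two}), $Q$ is a finite sum of joint eigenvectors of the $A_j$ with integral eigenvalues in $[-C,C']$, and each of them satisfies the last equation in (\ref{two}). The second expression for $L_S$ therefore gives
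\begin{equation}\label{LS}
\prod_S\ \prod_{m=-(N^2+1)C}^{(N^2+1)C'}(L_S-m)\;Q=0.
\end{equation}

3) {\em Remove the inserted vectors.} Set $s_j=t_j$ for $1\leq j\leq N$ in (\ref{LS}), using the first expression for $L_S$. By the chain rule $B_j$ becomes $D_{t_j}$. By (\ref{contract}) for $V$, the series $Q$ becomes
$$H\cdot fP(a_0,\dots,a_{n-1},a),$$
where the polynomial $H$ is a product of factors $y-t_j$ with $1\leq j\leq N$ and $y\in\{1,z_1,\dots,z_n,t_1,\dots,t_{j-1}\}$. Choosing $y$ from every factor gives a monomial $t^\mu z^\nu$ in $t_1,\dots,t_N,z_1,\dots,z_n$. It does not depend on $a_0$, which affects only the factors with $y=1$. It is the only term of $H$ of multidegree $\mu$ in $t_1,\dots,t_N$, because any other choice increases $\sum_jj\mu_j$.

The operators $L_S$ preserve this multidegree, so (\ref{LS}) holds with $Q$ replaced by $t^\mu z^\nu fP(a_0,\dots,a_{n-1},a)$. Moving $L_S$ past $t^\mu z^\nu$ turns it into $|S|D_n+\ell_S$, where $\ell_S$ is an integer independent of $a_0$. This proves (\ref{claim}).
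\qed

\section{Construction of twisted modules}

We now let $V$ act on $\F$ and show that $\F$ is a direct sum of weak twisted modules.

Put $Y^\circ(a,x)v=(-1)^{\tilde a\tilde v}Y(a,x)v$. For $f\in\F$, property (F1) shows that $f(Y^\circ(a,x)v)$ lies in $\C[z^{\pm1/T},\log z,(1-z)^{-1}]$. Let $\iota$ be the expansion of this ring at $z=0$, and define
$$\big(Y_\F(a,z)f\big)(v)=\iota\,f(Y^\circ(a,x)v)\qquad(v\in V).$$
The bounds in (F1) are uniform in $v$, so $Y_\F(a,z)f\in V^*[\log z]((z^{1/T}))$.

\begin{lem}\label{action}
The pair $(\F,Y_\F)$ is a multivalued module, and for $a_1,\dots,a_n\in V$,
\begin{equation}\label{trace}
\sum_{g\in G}\overline Y_\F(ga_1,z_1)\cdots\overline Y_\F(ga_n,z_n)=\sum_{g\in G}Y_\F(ga_1,z_1)\cdots Y_\F(ga_n,z_n).
\end{equation}
\end{lem}

\pf By locality,
$$P(a_0,\dots,a_n)=\prod_{0\leq i<n}(z_i-z_n)^{k_{in}}\;Y^\circ(a_n,x_n)P(a_0,\dots,a_{n-1}).$$
Apply $f\in\F$, and then apply $\iota$ in $z_n$ to each coefficient in $x_1,\dots,x_{n-1}$. This gives
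\begin{equation}\label{rec}
\big(Y_\F(a_n,z_n)f\big)P(a_0,\dots,a_{n-1})=\prod_{0\leq i<n}(z_i-z_n)^{-k_{in}}\;fP(a_0,\dots,a_n)
\end{equation}
in $\C[\log z_n]((z_n^{1/T}))[[x_1,\dots,x_{n-1}]]$. Let $-K$ be the lower bound in (F1) for $f$ and $a_1,\dots,a_n$. The coefficient of $z_n^r(\log z_n)^e$ on the right is a finite linear combination of coefficients of $fP(a_0,\dots,a_n)$ with respect to $z_n$ and $\log z_n$, multiplied by monomials $\prod_{0<i<n}z_i^{-k_{in}-m_i}$ with integers $0\leq m_i\leq r+K$. These monomials have trivial monodromy and lie in a finite set independent of $a_0$. So every coefficient of $Y_\F(a_n,z_n)f$ satisfies (F1) and (F2), and $Y_\F$ preserves $\F$.

Iterating (\ref{rec}) now gives
\begin{equation}\label{prod}
\big(Y_\F(a_1,z_1)\cdots Y_\F(a_n,z_n)f\big)(a_0)=\prod_{0\leq i<j\leq n}(z_i-z_j)^{-k_{ij}}\;fP(a_0,\dots,a_n).
\end{equation}
Thus (\ref{trace}) follows from (F2) with $S=\{1,\dots,n\}$. For $n=2$, formula (\ref{prod}) says that $\big((z_1-z_2)^kY_\F(a,z_1)Y_\F(b,z_2)f\big)(v)$ is the expansion at $z_1=z_2=0$ of
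$$(-1)^{(\tilde a+\tilde b)\tilde v}f\big((x_1-x_2)^kY(a,x_1)Y(b,x_2)v\big)\in R_2[(1-z_1)^{-1},(1-z_2)^{-1}].$$
This expansion commutes with interchanging the variables, with $\partial/\partial z_1$, and with setting $z_1=z_2$. So (\ref{loc}) and (\ref{ass}) for $\F$ follow from the same identities for $V$. The vacuum axiom is clear.
\qed

For $g\in G$ set
$$Z_g(a,z)=\overline Y_\F(a,z)-Y_\F(ga,z),\qquad\F_g=\{f\in\F\mid Z_g(a,z)f=0\mbox{ for all }a\in V\}.$$

\begin{lem}\label{split}
Each $\F_g$ is a weak $g$-twisted $V$-module, and $\F=\bigoplus_{g\in G}\F_g$.
\end{lem}

\pf We drop the subscript $\F$. Applying the monodromy in one variable to (\ref{loc}) shows that this identity remains true if either operator is replaced by $\overline Y$, or by $Z_g$. Also, a factor $(z_1-z_2)^k$ can be cancelled from any series whose exponents in one of the two variables are bounded below. So $f\in\F_g$ implies $Z_g(a,z_1)Y(b,z_2)f=0$. Thus $\F_g$ is a submodule, and it is $g$-twisted by Lemma \ref{twisted}.

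Let $f\in\F$, and let $f_g\in\F$ be the constant term of
$$\sum_{(b,c)\in\B}\big((z_3-z_4)^{k(b,c)}Y(gb,z_3)\overline Y(c,z_4)f\big)\big|_{z_3=z_4}.$$
Apply (\ref{trace}) for three homogeneous vectors $a,a',b$ to $(z_3-z_4)^{k(b,c)}\overline Y(c,z_4)f$. Set $z_3=z_4$, sum over $\B$, and take the constant term in $z_4$. Since (\ref{contract}) also holds for $\overline Y$, Lemma \ref{galois}(1) gives
\begin{equation}\label{mon}
\overline Y(a,z_1)\overline Y(a',z_2)f=\sum_{g\in G}Y(ga,z_1)Y(ga',z_2)f_g.
\end{equation}
The case $a=a'=\vac$ is $f=\sum_gf_g$. The case $a=\vac$ is $\overline Y(a',z_2)f=\sum_gY(ga',z_2)f_g$. Substituting the latter into (\ref{mon}) yields $\sum_gZ_g(a,z_1)Y(ga',z_2)f_g=0$. By locality and cancellation,
$$\sum_{g\in G}Y(ga',z_2)Z_g(a,z_1)f_g=0$$
for all $a'$. Lemma \ref{galois}(2) now gives $Z_g(a,z_1)f_g=0$, that is, $f_g\in\F_g$.

Finally, suppose that $\sum_gf_g=0$ with arbitrary $f_g\in\F_g$. Applying $\overline Y(a,z)$ gives $\sum_gY(ga,z)f_g=0$, so all $f_g$ vanish by Lemma \ref{galois}(2).
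\qed

\begin{thm}\label{embed}
Every irreducible admissible $V^G$-module $X$ embeds in an irreducible weak $g$-twisted $V$-module for some $g\in G$.
\end{thm}

\pf Shift the grading so that $X(0)\neq0$. By Proposition \ref{key}, $w\mapsto f_w$ maps $X$ to $\F$. It commutes with the action of $V^G$ by the first expansion in (\ref{rational}), and it is nonzero since $f_w(\vac)=w'(w)$. By Lemma \ref{split} its projection to some $\F_g$ is nonzero, so $X$ embeds in $\F_g$. The $V$-submodule generated by $X$ is generated by a single nonzero vector of $X$. By Zorn's lemma it has an irreducible quotient. The image of $X$ in this quotient is nonzero, hence isomorphic to $X$.
\qed

\section{Classification of irreducible $V^G$-modules}

It remains to decompose the irreducible twisted modules under $V^G$.

We use the density theorem in the following form \cite[Chapter XVII, Section 3]{La}. Let $M_1,\dots,M_p$ be pairwise nonisomorphic simple modules for an associative $\C$-algebra, each with endomorphism ring $\C$. Then any linear maps $L_i\to M_i$, defined on finite dimensional subspaces $L_i\subset M_i$, are realized simultaneously by one element of the algebra. An irreducible weak twisted module has countable dimension, so its endomorphism ring is $\C$ by Schur's lemma. By Lemma \ref{galois}(2), its vertex operators determine its twist.

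Let $M$ be an irreducible weak $g$-twisted module with $g\in G$. For $h\in G$, the operators $Y_M(ha,z)$ define an irreducible weak $h^{-1}gh$-twisted module $M\circ h$ on the same space, with the same action of $V^G$. Put $G_M=\{h\in G\mid M\circ h\cong M\}$. For $h\in G_M$ choose $\phi(h)\in GL(M)$ with
$$\phi(h)Y_M(a,z)\phi(h)^{-1}=Y_M(ha,z)\qquad(a\in V).$$
These maps are unique up to scalars, so they make $M$ a module for a twisted group algebra $\C^{\alpha_M}[G_M]$, which is semisimple. Let $W_\lambda$ $(\lambda\in\Lambda_M)$ be its simple modules. Then
\begin{equation}\label{dec}
M=\bigoplus_{\lambda\in\Lambda_M}W_\lambda\otimes M_\lambda,\qquad M_\lambda={\rm Hom}_{\C^{\alpha_M}[G_M]}(W_\lambda,M),
\end{equation}
and each $M_\lambda$ is a weak $V^G$-module.

\begin{thm}\label{dual}
Let $M^1,\dots,M^p$ be irreducible weak modules, twisted by elements of $G$ and lying in distinct $G$-orbits. Then the weak $V^G$-modules $M^j_\lambda$ $(1\leq j\leq p,\ \lambda\in\Lambda_{M^j})$ are nonzero, irreducible and pairwise inequivalent.
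\end{thm}

\pf Suppose that $\sum_hc_h\phi(h)=0$ on $M=M^j$. Applying this to $Y_M(a,z)w$ gives $\sum_hY_M(ha,z)c_h\phi(h)w=0$, so all $c_h$ vanish by Lemma \ref{galois}(2). Thus $\C^{\alpha_M}[G_M]$ acts faithfully, and every $M_\lambda$ is nonzero.

Write $G_j=G_{M^j}$. Let $L_j\subset M^j$ be finite dimensional subspaces stable under $\phi(G_j)$, and let $\psi_j:L_j\to M^j$ be linear maps commuting with $\phi(G_j)$. We show that one finite sum of modes of $V^G$ acts as $\psi_j$ on every $L_j$.

For each $j$ choose representatives $k$ of the cosets $G_jk$, including $k=1$. The modules $M^j\circ k$ are pairwise nonisomorphic. By density, some element $\beta$ of the algebra generated by the modes of $V$ acts on $L_j\subset M^j\circ k$ as $\delta_{k,1}\psi_j/|G_j|$, for all $j$ and $k$. Regard bases of all these subspaces as the components of one vector in a direct sum of twisted modules. Lemma \ref{span} then allows us to take $\beta=\sum_iv^i_{n_i}$. For $g\in G$ put $\beta^g=\sum_i(gv^i)_{n_i}$. On $M^j$ we have
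$$\beta^k|_{L_j}=\delta_{k,1}\psi_j/|G_j|,\qquad\beta^{hk}=\phi(h)\beta^k\phi(h)^{-1}\quad(h\in G_j).$$
So $\sum_{g\in G}\beta^g$, which is a sum of modes of $V^G$, acts on $L_j$ as $\psi_j$.

Now take $L_j=\bigoplus_\lambda W_\lambda\otimes m^j_\lambda$ for arbitrary nonzero vectors $m^j_\lambda\in M^j_\lambda$. We find that one sum of modes of $V^G$ can send all the $m^j_\lambda$ to independently prescribed vectors of the respective $M^j_\lambda$. This proves both irreducibility and inequivalence.
\qed

We can now prove \cite[Theorem 5.6]{DRY}, with the self-duality and positivity assumptions removed.

\begin{thm}\label{main}
Let $V$ be a simple vertex operator superalgebra of CFT type, and let $G$ be a finite automorphism group such that $\sigma\in G$ and $V^G$ is regular. Let $M^j$ $(j\in J)$ represent the $G$-orbits of isomorphism classes of irreducible ordinary $g$-twisted $V$-modules, $g\in G$. Then the $M^j_\lambda$ $(j\in J,\ \lambda\in\Lambda_{M^j})$ are irreducible $V^G$-modules, and every irreducible $V^G$-module is isomorphic to exactly one of them.
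\end{thm}

\pf By regularity, every irreducible weak $V^G$-module is ordinary. Its weights lie in $h+\Z_{\geq0}$ for some $h\in\C$, so it is also admissible. By Theorem \ref{dual} the $M^j_\lambda$ are irreducible and pairwise inequivalent.

Let $X$ be any irreducible $V^G$-module. By Theorem \ref{embed} it embeds in an irreducible weak $g$-twisted module $M$ with $g\in G$. By (\ref{dec}) and Theorem \ref{dual}, $M$ is a finite direct sum of irreducible, hence ordinary, $V^G$-modules. So $L(0)$ is semisimple on $M$, its eigenspaces are finite dimensional, and the real parts of its eigenvalues are bounded below. Thus $M$ is ordinary, and $M\cong M^j\circ k$ for some $j\in J$ and $k\in G$. Then $M\cong M^j$ as $V^G$-modules, and (\ref{dec}) gives $X\cong M^j_\lambda$ for some $\lambda$.
\qed

\begin{thebibliography}{DRYa}

\bibitem[Ba]{Ba} B. Bakalov, Twisted logarithmic modules of vertex algebras, {\em Comm. Math. Phys.} {\bf 345} (2016), 355--383.

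\bibitem[CM]{CM} S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex operator subalgebras, arXiv:1603.05645.

\bibitem[CHR]{CHR} S. Chase, D. Harrison and A. Rosenberg, Galois theory and Galois cohomology of commutative rings, {\em Mem. Amer. Math. Soc.} {\bf 52} (1965).

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Compact automorphism groups of vertex operator algebras, {\em Int. Math. Res. Not.} (1996), 913--921.

\bibitem[DM]{DM} C. Dong and G. Mason, On quantum Galois theory, {\em Duke Math. J.} {\bf 86} (1997), 305--321.

\bibitem[DRX]{DRX} C. Dong, L. Ren and F. Xu, On orbifold theory, {\em Adv. Math.} {\bf 321} (2017), 1--30.

\bibitem[DRYa]{DRYa} C. Dong, L. Ren and C. Yang, Orbifold theory for vertex algebras and Galois correspondence, arXiv:2302.09474.

\bibitem[DRY]{DRY} C. Dong, L. Ren and M. Yang, Super orbifold theory, arXiv:2104.03533.

\bibitem[DY]{DY} C. Dong and G. Yamskulna, Vertex operator algebras, generalized doubles and dual pairs, {\em Math. Z.} {\bf 241} (2002), 397--423.

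\bibitem[DZ]{DZ} C. Dong and Z. Zhao, Modularity in orbifold theory for vertex operator superalgebras, {\em Comm. Math. Phys.} {\bf 260} (2005), 227--256.

\bibitem[F]{F} J. Fogarty, On Noether's bound for polynomial invariants of a finite group, {\em Electron. Res. Announc. Amer. Math. Soc.} {\bf 7} (2001), 5--7.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, {\em Mem. Amer. Math. Soc.} {\bf 104} (1993).

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, {\em Vertex Operator Algebras and the Monster}, Academic Press, 1988.

\bibitem[Hu]{Hu} Y.-Z. Huang, Vertex operator algebras and the Verlinde conjecture, {\em Commun. Contemp. Math.} {\bf 10} (2008), 103--154.

\bibitem[K]{K} V. Kac, {\em Vertex Algebras for Beginners}, 2nd ed., Amer. Math. Soc., 1998.

\bibitem[Ki]{Ki} A. Kirillov Jr., Modular categories and orbifold models, {\em Comm. Math. Phys.} {\bf 229} (2002), 309--335.

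\bibitem[La]{La} S. Lang, {\em Algebra}, revised 3rd ed., Springer, 2002.

\bibitem[Li]{Li} H. Li, Regular representations of vertex operator algebras, {\em Commun. Contemp. Math.} {\bf 4} (2002), 639--683.

\bibitem[LS]{LS} H. Li and J. Sun, Twisted regular representations of vertex operator algebras, arXiv:2206.03455.

\bibitem[Mc]{Mc} R. McRae, Twisted modules and $G$-equivariantization in logarithmic conformal field theory, {\em Comm. Math. Phys.} {\bf 383} (2021), 1939--2019.

\bibitem[MT]{MT} M. Miyamoto and K. Tanabe, Uniform product of $A_{g,n}(V)$ for an orbifold model $V$ and $G$-twisted Zhu algebra, {\em J. Algebra} {\bf 274} (2004), 80--96.

\bibitem[Mo]{Mo} S. M\"oller, A cyclic orbifold theory for holomorphic vertex operator algebras and applications, arXiv:1611.09843.

\bibitem[R]{R} A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.

\bibitem[Ta]{Ta} K. Tanabe, A generalization of twisted modules over vertex algebras, arXiv:1203.4024.

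\end{thebibliography}

\end{document}
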